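# A short proof of the generalized adiabatic theorem for infinite lattice fermion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Teufel and Wesle proved an all-orders adiabatic theorem for infinite lattice fermion systems with a gapped ground state, allowing perturbations that close the gap. We give a short, self-contained proof of the full theorem. A positivity argument replaces the automorphic equivalence theorem, and a fixed-point iteration replaces the order-by-order expansion. The one propagation estimate needed is proved directly. The resulting error bound is stronger: it is linear in time and in the size of the observable's support.

## 1. Introduction

**Previous results.** Bachmann, De Roeck and Fraas [3] proved the first many-body adiabatic theorem with errors uniform in the volume. Monaco and Teufel [4] treated fermions, Teufel [5] allowed perturbations that close the gap, and Henheik and Teufel [6] passed to infinite volume. Becker, Teufel and Wesle [1, Theorem 3.1] removed uniqueness of the ground state, allowed super-polynomial decay, and tracked the localization of the perturbation.

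I know of no other proof in that generality. The proof in [1] imports two substantial results. One is the long-range Lieb–Robinson bound of [8]. The other is the automorphic equivalence theorem of [2], which extends work of Moon and Ogata [7]. Teufel [9] has since obtained finer propagation estimates for polynomially decaying interactions, which we do not need.

**What is new.** We prove all of [1, Theorem 3.1], with three simplifications.

1. *Parallel transport follows from positivity.* The hardest step of automorphic equivalence amounts to showing that $\dot\omega_t(B)=0$ when $B=B^*$ and $\omega_t(B^2)=0$. In [2, 7] this is done by constructing approximating sequences. We observe that $|B|\pm B$ are positive, almost local, and have expectation zero. Their expectations are therefore at a minimum (Lemma 4).
2. *There is no expansion.* One exact identity and one contraction estimate (Lemmas 6 and 7) replace the Taylor expansions, the double series and the three remainder terms of [1]. Commutators of interactions never occur.
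3. *The error estimate needs no light cone.* Any polynomial growth in time can be absorbed using the trivial bound $2\|A\|$ (Section 6). This removes the Lieb–Robinson hypothesis of [1] and improves the conclusion.

**Borrowed ideas.** The dressing ansatz comes from [3, 4, 5], and the spectral filter from [10, 11]. Borel summation is used in this context in [6, 1], and iteration in adiabatic theory goes back at least to Berry [12]. Chains of almost local observables are used in [13, 1]. The algebra in Lemma 5 follows [7, 2, 1].

Estimates like Lemma 2 are known [2, 9]. Our proof combines the range splitting of [14] with single-site seminorms like those of [15], and it treats even and odd observables together.

None of the results of these papers is assumed. We use only the basic properties of conditional expectations stated below and textbook functional analysis.

## 2. Setting and statement

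The definitions are those of [1]. Intervals have nonempty interior.

**Observables.** Let $\mathcal A$ be the CAR algebra over $\mathbb Z^d$, with a fixed finite number of modes per site. Let $\mathcal A_M$ be the unital subalgebra of a region $M$, and $n_x$ the number operator at $x$. Gauge-invariant elements of $\mathcal A_M$ commute with $\mathcal A_{M^c}$. Distances refer to the maximum norm, and $\Lambda_k(x)=\{y:|y-x|\le k\}$.

The tracial conditional expectations $\mathbb E_M:\mathcal A\to\mathcal A_M$ are norm-one projections. They preserve adjoints and gauge invariance, and $\mathbb E_M\mathbb E_{M'}=\mathbb E_{M\cap M'}$ [16, Section 4]. In particular,
$$\|A-\mathbb E_MA\|\le 2\operatorname{dist}(A,\mathcal A_M).\tag{1}$$
For $\nu\in\mathbb N_0$ put
$$\|A\|_{\nu,x}=\|A\|+\sup_{k\in\mathbb N_0}(1+k)^\nu\|A-\mathbb E_{\Lambda_k(x)}A\|,\qquad \|A\|_\nu=\min_x\|A\|_{\nu,x}.$$
The *almost local* observables, those for which all these norms are finite, form a Fréchet space $\mathcal A_\infty$. It is a $*$-algebra, since (1) gives $\|AB\|_{\nu,x}\le2\|A\|_{\nu,x}\|B\|_{\nu,x}$.

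**Interactions.** An interaction assigns a self-adjoint gauge-invariant $\Phi(M)\in\mathcal A_M$ to each finite nonempty $M$. Put
$$\|\Phi\|_\nu=\sup_y\sum_{M\ni y}(1+\operatorname{diam}M)^\nu\|\Phi(M)\|.$$
The Liouvillian $\mathcal L_\Phi$ is the closure of the map $A\mapsto\sum_M[\Phi(M),A]$ on local observables. We write $D_\Phi=i\mathcal L_\Phi$.

The *centre* of $M$ is its point nearest to the centre of mass, with a fixed rule for ties. Let $\Phi_x$ be the sum of the $\Phi(M)$ with centre $x$. Then $\|\Phi_x\|_{\nu,x}\le3\|\Phi\|_\nu$.

Fix an interval $I$ and a nonempty region $L\subseteq\mathbb Z^d$, and put $w(x)=1+\operatorname{dist}(x,L)$.

- A *smooth family* $(\Phi_t)_{t\in I}$ has terms that are smooth in $t$, with $\sup_t\|\partial_t^j\Phi_t\|_\nu<\infty$ for all $j,\nu$.
- A *smooth Lipschitz potential* has only the terms $V_t(\{x\})=v_t(x)n_x$. Here $v_t(x)$ is real and smooth in $t$, and each $\partial_t^jv_t$ is Lipschitz in $x$, uniformly in $t$.
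- A family $Q$ of either kind is *$L$-localized* if for all $j,\nu,m$ there is $C$ such that
$$w(x)^m\|D_{\partial_t^jQ_t}A\|_{\nu,x}\le C\|A\|_{\nu+m+d+2,x}\tag{2}$$
for all $t,x$ and all gauge-invariant $A\in\mathcal A_\infty$.

A family $\Psi$ *generates the cocycle* of automorphisms $\alpha_{s,t}$ if $\alpha_{s,u}\alpha_{u,t}=\alpha_{s,t}$ and $\partial_t\alpha_{s,t}A=\alpha_{s,t}D_{\Psi_t}A$ for local $A$.

**Hypotheses.**

- **(H1)** $H$ and $H^1$ are smooth families, and $V$ is a smooth Lipschitz potential. The families $\dot H$, $H^1$ and $V$ are $L$-localized.
- **(H2)** There are $g>0$ and states $\omega_t$ with $\omega_t(A^*\mathcal L_{H_t}A)\ge g\big(\omega_t(A^*A)-|\omega_t(A)|^2\big)$ for all $A$ in the domain of $\mathcal L_{H_t}$.
- **(H3)** $t\mapsto\omega_t(A)$ is differentiable for each $A\in\mathcal A_\infty$.

Put $P=H^1+V$ and $\lambda=\max(\varepsilon,\eta)$. Let $\mathfrak U^{\varepsilon,\eta}$ be the cocycle generated by $\eta^{-1}(H+\varepsilon P)$; see Lemma 2.

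**Theorem.** *Assume (H1)–(H3). There are smooth $L$-localized families $S^{\varepsilon,\eta}$, for $(\varepsilon,\eta)\in[0,1]^2$, such that the following holds with $\omega_t^{\varepsilon,\eta}=\omega_t\circ\exp(i\mathcal L_{S_t^{\varepsilon,\eta}})$.*

**(a)** *For all $\nu,m$, the quantities $\|S_t^{\varepsilon,\eta}\|_\nu$ and $w(x)^m\|(S_t^{\varepsilon,\eta})_x\|_{\nu,x}$ are bounded uniformly in $\varepsilon,\eta,t,x$.*

**(b)** *For every $n\ge1$ there is $C_n$ such that, for all $t,t_0\in I$, $\varepsilon\in[0,1]$, $\eta\in(0,1]$, finite $M$ and $A\in\mathcal A_M$,*
$$\big|\omega_t^{\varepsilon,\eta}(A)-\omega_{t_0}^{\varepsilon,\eta}(\mathfrak U_{t_0,t}^{\varepsilon,\eta}A)\big|\le C_n\,\lambda^n\,\frac{|t-t_0|}{\eta}\,|M|\,\|A\|.\tag{3}$$
*For $A\in\mathcal A_\infty$ the same holds with $\|A\|_{d+2}$ in place of $|M|\|A\|$.*

**(c)** *$S_t^{\varepsilon,\eta}$ is determined by $H_t$, $P_t$ and their time derivatives at $t$.*

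**(d)** *Suppose $H$ and $P$ are constant on an interval $I_0\subseteq I$. Then $S_t^{\varepsilon,\eta}$ and $\omega_t^{\varepsilon,\eta}=:\omega^\varepsilon$ are independent of $t\in I_0$ and of $\eta\in[0,1]$. For $t,t_0\in I_0$, $A\in\mathcal A_\infty$ and every $n\ge1$,*
$$|\omega^\varepsilon(A)-\omega^\varepsilon(\mathfrak U_{t_0,t}^{\varepsilon,1}A)|\le C_n\varepsilon^n|t-t_0|\,\|A\|_{d+2},\qquad|\omega^\varepsilon(\mathcal L_{H_t+\varepsilon P_t}A)|\le C_n\varepsilon^n\|A\|_{d+2}.$$

**(e)** *If $P_t=0$ and all time derivatives of $H$ and $P$ vanish at $t$, then $\omega_t^{\varepsilon,\eta}=\omega_t$.*

This contains [1, Theorem 3.1], where the right side of (3) is
$$C_n(\varepsilon^{n+1}+\eta^{n+1})\,T\big(1+T^{\kappa d}f(T)\big)|M|^2\|A\|,\qquad T=|t-t_0|/\eta,$$
and $\|A\|_{2d+2}$ stands in place of $\|A\|_{d+2}$. There $\kappa$ and $f\ge0$ come from a Lieb–Robinson hypothesis. We need neither that hypothesis nor the uniform bound on $\dot\omega_t$ assumed in [1]. As in [1], part (c) refers to the construction with its filter function and numerical cutoffs held fixed.

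**Conventions.** Operator identities are meant on $\mathcal A_\infty$, and derivatives and integrals of observables are taken in its topology. The product rule holds for any locally equicontinuous, pointwise differentiable family of linear maps $Z_t$. To see this, write the difference quotient of $Z_tA_t$ as
$$Z_{t+h}\frac{A_{t+h}-A_t}{h}+\frac{Z_{t+h}-Z_t}{h}A_t.$$
This covers the states $\omega_t$, which have norm one, and by Lemmas 1 and 2 it covers all operator families below.

## 3. Locality

Define the *shells* $\Delta_0^x=\mathbb E_{\Lambda_0(x)}$ and $\Delta_k^x=\mathbb E_{\Lambda_k(x)}-\mathbb E_{\Lambda_{k-1}(x)}$. Directly from the definitions,
$$\|\Delta_k^xA\|\le\frac{2^{\nu+1}\|A\|_{\nu,x}}{(1+k)^{\nu}},\qquad\|B\|_{\nu,x}\le3(1+k)^\nu\|B\|\quad\text{for }B\in\mathcal A_{\Lambda_k(x)}.\tag{4}$$
Hence $A=\sum_k\Delta_k^xA$ in $\mathcal A_\infty$, and $\sum_k(1+k)^q\|\Delta_k^xA\|\le C\|A\|_{q+2,x}$. So *summing over shells* turns a bound $(1+k)^q\|A\|$ on each $\mathcal A_{\Lambda_k(x)}$ into a bound $C\|A\|_{q+2,x}$ on $\mathcal A_\infty$.

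**Lemma 1.** *Let $\rho>0$ satisfy $\rho(x)\le(1+|x-y|)^m\rho(y)$ for all $x,y$. Define $\|\Phi\|_\nu^\rho$ like $\|\Phi\|_\nu$, with a factor $\rho(y)$ before the sum. Then*
$$\rho(x)\sum_M\|[\Phi(M),A]\|_{\nu,x}\le C_{\nu,m}\,\|\Phi\|_\nu^\rho\,\|A\|_{\nu+m+d+2,x}.$$

*Proof.* Let $A\in\mathcal A_{\Lambda_k(x)}$. Only sets $M$ containing some $y\in\Lambda_k(x)$ contribute. For these, the commutator is supported in $\Lambda_{k+\operatorname{diam}M}(x)$, and $\rho(x)\le(1+k)^m\rho(y)$. By (4), the left side is at most $6(2k+1)^d(1+k)^{\nu+m}\|\Phi\|_\nu^\rho\|A\|$. Sum over shells. ∎

Let $\Psi=\Phi+V$ be a smooth family plus a smooth Lipschitz potential, and put $\sigma(x)=(1+|x|)^{-1}$. All norms $\|\partial_t^j\Psi_t\|_\nu^\sigma$ are locally bounded in $t$. By Lemma 1, $D_{\Psi_t}$ restricts to a continuous $*$-derivation of $\mathcal A_\infty$, given by its absolutely convergent series.

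Taylor's formula, applied to each term, shows that $\Psi_t$ is smooth in the norms $\|\cdot\|^\sigma_\nu$ and $\Phi_t$ is smooth in the norms $\|\cdot\|_\nu$. Thus $\partial_tD_{\Psi_t}A=D_{\dot\Psi_t}A$, and $t\mapsto(\Phi_t)_x$ is smooth.

**Lemma 2.** *Such a $\Psi=\Phi+V$ generates a unique cocycle. It commutes with gauge transformations, and for $A\in\mathcal A_\infty$,*
$$\partial_t\alpha_{s,t}A=\alpha_{s,t}D_{\Psi_t}A,\qquad\partial_s\alpha_{s,t}A=-D_{\Psi_s}\alpha_{s,t}A,\tag{5}$$
$$\|\alpha_{s,t}A\|_{\nu,x}\le C(1+|t-s|)^{2\nu}\|A\|_{\nu+2,x}.\tag{6}$$
*The constant depends only on $\nu$, $d$ and an upper bound for $\sup_u\|\Phi_u\|_{2(\nu+d+1)}$.*

*Proof.* For two cocycles as in the lemma, differentiating $\tilde\alpha_{s,u}\alpha_{u,t}$ in $u$ gives Duhamel's formula
$$\tilde\alpha_{s,t}-\alpha_{s,t}=\int_s^t\tilde\alpha_{s,u}\,(D_{\tilde\Psi_u}-D_{\Psi_u})\,\alpha_{u,t}\,du.\tag{7}$$

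*Step 1: finitely many terms.* In this case $\alpha_{s,t}$ is conjugation by a gauge-invariant local unitary, so (5) and (7) hold. We prove (6), taking $x=0$ by translation.

Let $A\in\mathcal A_{\Lambda_k(0)}$ with $\|A\|=1$. Put
$$T=|t-s|,\qquad\gamma=1+4e\sup_u\|\Phi_u\|_d,\qquad r_0=1+4k+(4\gamma T)^2.$$
It suffices to show that
$$\operatorname{dist}(\alpha_{s,t}A,\mathcal A_{\Lambda_r(0)})\le Cr^{-\nu}\quad\text{for integers }r\ge r_0.\tag{8}$$
Indeed, (1) and the trivial bound for $r<r_0$ then give $\|\alpha_{s,t}A\|_{\nu,0}\le Cr_0^\nu\le C'(1+T)^{2\nu}(1+k)^\nu$, and we sum over shells.

For local $B$, let $c_y(B)=\operatorname{dist}(B,\mathcal A_{\{y\}^c})$. Apply the contractions $\mathbb E_{\{y\}^c}$ one at a time and use (1). This gives the first inequality below, which implies the second:
$$\|B-\mathbb E_{M^c}B\|\le2\sum_{y\in M}c_y(B),\qquad\|[\Phi(M),B]\|\le4\|\Phi(M)\|\sum_{y\in M}c_y(B).\tag{9}$$

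Let $\Phi'$ consist of the terms of $\Phi$ of diameter at most $\sqrt r$. Let $\alpha'$ be generated by $\Phi'+V$, and put $A_u=\alpha'_{u,t}A$ for $u$ between $s$ and $t$.

Deleting the terms of $\Phi'$ that contain $y$ gives a cocycle that preserves $\mathcal A_{\{y\}^c}$, and so does not increase $c_y$. Take it as $\tilde\alpha$ in (7) and compare with $\alpha'$. By (9),
$$c_y(A_u)\le c_y(A)+4\left|\int_u^t\sum_{M\ni y}\|\Phi'_{u'}(M)\|\sum_{z\in M}c_z(A_{u'})\,du'\right|.$$
Here $|y-z|\le\sqrt r$ and $|M|\le(1+\operatorname{diam}M)^d$. The continuous function $a(u)=\max_ye^{|y|/\sqrt r}c_y(A_u)$ therefore satisfies $a(u)\le e^{k/\sqrt r}+\gamma\,|\int_u^ta|$. Grönwall's inequality gives
$$a(u)\le e^{k/\sqrt r+\gamma T}\le e^{\sqrt r/2}.$$
Hence $c_y(A_u)\le e^{-\sqrt{|y|}/2}$ for $|y|>r$. Since always $c_y(A_u)\le1$, we obtain
$$\sum_{|y|>r}c_y(A_u)\le Cr^{-\nu},\qquad\sum_yc_y(A_u)\le Cr^d.$$

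By (9), the first bound gives $\|A_s-\mathbb E_{\Lambda_r(0)}A_s\|\le Cr^{-\nu}$. The second controls the terms of diameter greater than $\sqrt r$. By (7), (9) and $T\le r$,
$$\|\alpha_{s,t}A-A_s\|\le CT\,r^d\,r^{-(\nu+d+1)}\sup_u\|\Phi_u\|_{2(\nu+d+1)}\le C'r^{-\nu}.$$
This proves (8).

*Step 2: the limit.* Let $\Psi^\ell$ consist of the terms inside $\Lambda_\ell(0)$, and let $\alpha^\ell$ be its cocycle. If $y\in M\not\subseteq\Lambda_\ell(0)$, then $\sigma(y)\le(1+\operatorname{diam}M)/\ell$. Lemma 1 with $\rho=\sigma^2$ therefore gives
$$\|(D_{\Psi_t}-D_{\Psi_t^\ell})A\|_{\nu,0}\le C\ell^{-1}\|\Psi_t\|_{\nu+1}^\sigma\|A\|_{\nu+d+4,0}.$$
By (7) and Step 1, $\alpha^\ell_{s,t}A$ is Cauchy in $\mathcal A_\infty$, locally uniformly in $s,t$. The limit is an isometric $*$-homomorphism. It inherits gauge covariance, the cocycle identity, (6) and the integrated form of (5). It therefore extends to the required cocycle on $\mathcal A$.

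For uniqueness, let $\tilde\alpha$ be any cocycle generated by $\Psi$, and let $A$ be local. Then $\alpha^\ell_{u,t}A$ stays in a finite-dimensional local algebra, so (7) applies to $\tilde\alpha$ and $\alpha^\ell$ on $A$. It gives $\tilde\alpha_{s,t}A=\lim_\ell\alpha^\ell_{s,t}A$. ∎

For constant families we obtain groups $e^{sD}$, and (7) reads
$$e^{sD'}-e^{sD}=\int_0^se^{uD'}(D'-D)\,e^{(s-u)D}\,du.\tag{10}$$

**Chains.** A *chain* is a collection $F=(F_x(t))_{x\in\mathbb Z^d,\,t\in I}$ of self-adjoint gauge-invariant elements of $\mathcal A_\infty$, smooth in $t$, such that for every $\nu$
$$p_\nu(F):=\sup_{t,x}\,\max_{j\le\nu}\,w(x)^\nu\|\partial_t^jF_x(t)\|_{\nu,x}<\infty.$$
We identify $F$ with the family of interactions whose only terms are $F_t(\Lambda_k(x))=\Delta_k^xF_x(t)$. Then $(F_t)_x=F_x(t)$.

A site $y$ lies in $(2k+1)^d$ boxes of radius $k$, and their centres $x$ satisfy $w(y)\le(1+k)w(x)$. So (4) gives
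$$\|\partial_t^jF_t\|_\nu^{w^m}\le C\,p_{j+\nu+m+d+2}(F).\tag{11}$$
By Lemma 1 with $\rho=w^m$, **every chain is a smooth $L$-localized family**. Moreover $D_FA=i\sum_x[F_x,A]$, with absolute convergence in $\mathcal A_\infty$.

From now on we usually suppress $t$. Operators act on chains term by term and at equal times. For example, $(e^{sD_H}F)_x(t)=e^{sD_{H_t}}F_x(t)$.

**Lemma 3.** *Let $F,G$ be chains, let $\Phi$ be $H$ or a chain, and let $Q$ be $P$ or $\dot H$. Then $D_QH:=(D_QH_x)_x$ is a chain. For every $\nu$ there are $\mu,C$ with*
$$\begin{gathered}p_\nu(\dot F)+p_\nu(D_HF)+p_\nu(D_PF)\le Cp_\mu(F),\\ p_\nu(D_GF)\le Cp_\mu(G)p_\mu(F),\qquad p_\nu(e^{sD_\Phi}F)\le C(1+|s|)^\mu p_\mu(F).\end{gathered}\tag{12}$$
*The constants are uniform for $\Phi$ in a set of chains on which each $p_j$ is bounded. Moreover, for $D\in\{D_H,D_P\}$,*
$$[D,D_F]=D_{DF},\qquad[D_Q,D_H]=D_{D_QH},\qquad e^{sD_\Phi}D_F=D_{e^{sD_\Phi}F}\,e^{sD_\Phi}.\tag{13}$$

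*Proof.* All these operations preserve self-adjointness and gauge invariance. Expand time derivatives by Leibniz' rule. The claims about $D_QH$ and $D_PF$ then follow from (2), with $m=\nu$ and $m=0$ respectively. Those about $D_HF$ and $D_GF$ follow from Lemma 1 with $\rho=1$, and (11).

Apply (10) to $\Phi_{t+h}$ and $\Phi_t$. It shows first that $e^{sD_{\Phi_t}}A$ is jointly continuous in $(s,t)$. Dividing by $h$ then gives the $t$-derivative:
$$[\partial_t,e^{sD_\Phi}]=\int_0^se^{uD_\Phi}D_{\dot\Phi}\,e^{(s-u)D_\Phi}\,du.\tag{14}$$
By iteration, the $j$-th derivative is a finite sum of at most $j$-fold integrals, each over an interval of length at most $|s|$. Each integrand is a finite product of derivations $D_{\partial_t^l\Phi}$ and exponentials $e^{uD_\Phi}$ with $|u|\le|s|$. Applying Lemma 1 or (6) to each factor proves the last bound in (12).

For (13), apply the derivation or automorphism to each term of $i\sum_x[F_x,A]$ or $i\sum_x[H_x,A]$. ∎

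Integrals of chains are taken at fixed $x$ and $t$. For the integrals below, (12) justifies differentiation under the integral sign, and Lemma 1 with (11) justifies exchanging them with $\sum_x$.

## 4. Consequences of the gap

Fix a real even Schwartz function $\varphi$ such that $\hat\varphi(E)=\int\varphi(s)e^{isE}ds$ is supported in $[-g/2,g/2]$ and $\hat\varphi(0)=1$. At each time define
$$\Pi=\int_{\mathbb R}\varphi(s)\,e^{sD_H}\,ds,\qquad\mathcal J=-\int_{\mathbb R}\varphi(s)\int_0^se^{uD_H}\,du\,ds.$$
By (6) and (12), both operators are continuous on $\mathcal A_\infty$ and on chains. By (5),
$$D_H\mathcal J=1-\Pi.\tag{15}$$
In this section $t$ is an interior point of $I$ and $\omega=\omega_t$. We write $\omega D$ for $\omega\circ D$.

**Lemma 4.** *For $A\in\mathcal A_\infty$ and $W\in\mathcal A$,*
$$\omega(D_HA)=0,\qquad\omega([W,\Pi A])=0,\qquad\dot\omega(\Pi A)=0.$$

*Proof.* Applying (H2) to $1+zA$ gives $z\,\omega(\mathcal L_HA)+|z|^2\omega(A^*\mathcal L_HA)\ge0$ for all $z\in\mathbb C$. This forces the first identity, so $\omega$ is invariant under $e^{sD_H}$. In the GNS representation $(\pi,\Omega)$ there is then a self-adjoint $h$ with $\pi(e^{sD_H}A)\Omega=e^{ish}\pi(A)\Omega$.

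For the other identities we may assume $A=A^*$ and $\omega(A)=0$, because $\Pi1=1$. Then $B=\Pi A$ is self-adjoint and $\omega(B)=0$. The vector $\psi=\pi(B)\Omega=\hat\varphi(h)\pi(A)\Omega$ has spectral support in $[-g/2,g/2]$. So (H2) gives
$$g\|\psi\|^2\le\omega(B\,\mathcal L_HB)=\langle\psi,h\psi\rangle\le\tfrac g2\|\psi\|^2.$$
Thus $\pi(B)\Omega=0$, which gives the second identity.

Next we show that $|B|\in\mathcal A_\infty$. For positive $a,b$ and $\delta=\|a-b\|$, operator monotonicity gives $\sqrt a\le\sqrt{b+\delta}\le\sqrt b+\sqrt\delta$. By symmetry, $\|\sqrt a-\sqrt b\|\le\sqrt\delta$. With $B_k=\mathbb E_{\Lambda_k(0)}B$, this yields
$$\big\||B|-|B_k|\big\|\le\|B^2-B_k^2\|^{1/2}\le\big(2\|B\|\,\|B-B_k\|\big)^{1/2}.$$
The right side decays faster than any power of $k$, and $|B_k|\in\mathcal A_{\Lambda_k(0)}$. So $|B|\in\mathcal A_\infty$ by (1).

Keep $B$ fixed. The two functions $s\mapsto\omega_s(|B|\pm B)$ are nonnegative, and they are differentiable by (H3). They vanish at $s=t$, since $\omega(|B|)^2\le\omega(B^2)=0$. Hence both have derivative zero at $t$. Subtracting gives $\dot\omega(B)=0$. ∎

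**Lemma 5.** *Define the chains $X=-\mathcal J^2D_{\dot H}H$ and $Y=-\mathcal JD_PH$. Then, for every chain $F$,*
$$\omega D_F=\omega D_{D_H\mathcal JF},\qquad\omega D_P=\omega D_Y,\qquad\dot\omega=\omega D_X.$$

*Proof.* Lemma 4 gives $\omega D_{\Pi F}=0$, so (15) gives the first identity.

By invariance of $\omega$ and (13), $\omega D_Fe^{uD_H}=\omega D_{e^{-uD_H}F}$. Since $\varphi$ is even, integration yields
$$\omega D_F\mathcal J=-\omega D_{\mathcal JF}.\tag{16}$$
Let $Q$ be $P$ or $\dot H$. Lemma 4 gives $\omega D_Q\Pi=0$ and $\omega D_H=0$. Hence (15), (13) and (16) give
$$\omega D_Q=\omega D_QD_H\mathcal J=\omega[D_Q,D_H]\mathcal J=-\omega D_{\mathcal JD_QH}.$$
For $Q=P$ this is the second identity.

Differentiating $\omega_t(D_{H_t}A)=0$ gives $\dot\omega D_H=-\omega D_{\dot H}$. Now use $\dot\omega\,\Pi=0$, the case $Q=\dot H$, and (16):
$$\dot\omega=\dot\omega D_H\mathcal J=-\omega D_{\dot H}\mathcal J=\omega D_{\mathcal JD_{\dot H}H}\,\mathcal J=\omega D_X.\qquad∎$$

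## 5. The dressing as a fixed point

Let $\nabla=\eta\partial_t+D_H+\varepsilon D_P$. It acts both on time-dependent observables and on chains. For a chain $S$ define
$$G(S)=\int_0^1e^{uD_S}\nabla S\,du,\qquad N(S)=\eta X-\varepsilon Y+G(S)-D_HS,\qquad\Gamma(S)=-\mathcal JN(S).$$
The next lemma shows that a fixed point of $\Gamma$ would make $\omega\circ e^{D_S}$ an exact solution of the dynamics.

**Lemma 6.** *Let $A(t)$ be differentiable in $\mathcal A_\infty$ with $\nabla A=0$, and put $B=e^{D_S}A$. Then, in the interior of $I$,*
$$\eta\frac{d}{dt}\,\omega(B)=\omega(D_RB),\qquad\text{where }R=D_H\big(S-\Gamma(S)\big).$$

*Proof.* We claim that
$$[\nabla,e^{D_S}]=\int_0^1e^{uD_S}D_{\nabla S}\,e^{(1-u)D_S}\,du=D_{G(S)}\,e^{D_S}.$$
For the part $\eta\partial_t$ of $\nabla$, the first equality is (14). For the part $D=D_H+\varepsilon D_P$, differentiate $e^{uD_S}De^{(1-u)D_S}$ in $u$ and use $[D,D_S]=D_{DS}$. The second equality follows from (13).

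Hence $\eta\dot B=(D_{G(S)}-D_H-\varepsilon D_P)B$. By Lemmas 4 and 5,
$$\eta\frac d{dt}\omega(B)=\omega\big(D_{\eta X-\varepsilon Y+G(S)}B\big)=\omega\big(D_{D_HS+N(S)}B\big).$$
The first identity of Lemma 5 lets us replace $N(S)$ by $D_H\mathcal JN(S)=-D_H\Gamma(S)$. ∎

For chains depending on $(\varepsilon,\eta)\in[0,1]^2$, write $F=O(\lambda^j)$ if $p_\nu(F^{\varepsilon,\eta})\le C_\nu\lambda^j$ for every $\nu$ and all parameter values. No regularity in the parameters is required. By Lemma 3, the operators $\partial_t$, $D_H$, $D_P$, $\nabla$ and $\mathcal J$ preserve these orders.

**Lemma 7.** *There is $S=O(\lambda)$ such that $S-\Gamma(S)=O(\lambda^n)$ for every $n$.*

*Proof. Contraction.* We first show that, for $S,S'=O(\lambda)$,
$$S-S'=O(\lambda^j)\quad\Longrightarrow\quad\Gamma(S)-\Gamma(S')=O(\lambda^{j+1}).\tag{17}$$
The difference $N(S)-N(S')$ equals
$$(\eta\partial_t+\varepsilon D_P)(S-S')+\int_0^1\big(e^{uD_S}-e^{uD_{S'}}\big)\nabla S\,du+\int_0^1\big(e^{uD_{S'}}-1\big)\nabla(S-S')\,du.$$
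By (10) and (12), the operator $e^{uD_S}-e^{uD_{S'}}$ raises the order by $j$, and $e^{uD_{S'}}-1$ raises it by one. So all three terms are $O(\lambda^{j+1})$.

*Iteration.* Put $S_0=0$ and $S_j=\Gamma(S_{j-1})$. Then $S_1=\mathcal J(\varepsilon Y-\eta X)=O(\lambda)$. By (17) and induction, $K_j:=S_j-S_{j-1}=O(\lambda^j)$.

*Summation.* Choose $b_j\ge1$ with $p_j(K_j)\le b_j\lambda^j$, and put $\delta_j=2^{-j}/b_j$. Let $\varepsilon_j=\varepsilon$ if $\varepsilon\le\delta_j$, and $\varepsilon_j=0$ otherwise. Define $\eta_j$ in the same way, and set
$$S=\sum_{j\ge1}\tilde K_j,\qquad\tilde K_j^{\varepsilon,\eta}=K_j^{\varepsilon_j,\eta_j}.\tag{18}$$
For fixed parameters the sum is finite, because $\delta_j\to0$ and $K_j^{0,0}=0$.

Since $\max(\varepsilon_j,\eta_j)\le\min(\lambda,\delta_j)$, we have $\tilde K_j=O(\lambda^j)$ and $p_j(\tilde K_j)\le2^{-j}\lambda^{j-1}$. It follows that $\sum_{j>n}\tilde K_j=O(\lambda^{n+1})$. Indeed, to estimate $p_\nu$, use the second bound for $j\ge\max(\nu,n+2)$ and the first for the finitely many other terms.

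Each $\tilde K_j-K_j$ is bounded and vanishes for $\lambda\le\delta_j$, so it too is $O(\lambda^{n+1})$. Therefore $S-S_n=O(\lambda^{n+1})$ for all $n\ge0$. In particular $S=O(\lambda)$, and by (17),
$$S-\Gamma(S)=(S-S_{n+1})+\big(\Gamma(S_n)-\Gamma(S)\big)=O(\lambda^{n+2}).\qquad∎$$

Cutting off $\varepsilon$ and $\eta$ separately in (18) is what gives exact independence of $\eta$ in part (d).

## 6. Proof of the theorem

Take $S$ from (18). It is a chain, hence a smooth $L$-localized family.

**(a)** This follows from $S=O(\lambda)$ and (11).

**(b)** Put $T=|t-t_0|/\eta$ and $\beta_s=e^{D_{S_s}}$. Let $\mathcal E$ be the left side of (3). We may assume $M\neq\emptyset$.

By (5), the function $s\mapsto\mathfrak U_{s,t}A$ is annihilated by $\nabla$. Lemma 6 and the mean value inequality give
$$\mathcal E\le T\sup_s\|D_{R(s)}\beta_s\mathfrak U_{s,t}A\|\le T\sup_s\sum_x\|[W_x(s),A]\|,\qquad W_x(s)=\mathfrak U_{t,s}\beta_s^{-1}R_x(s),$$
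where $s$ runs between $t_0$ and $t$.

We have $\mathfrak U_{t,s}=\alpha_{t/\eta,s/\eta}$, where $\alpha$ is generated by $u\mapsto H_{\eta u}+\varepsilon P_{\eta u}$. For this cocycle and for $\beta_s^{-1}$, the constants in (6) are uniform in $\varepsilon,\eta,s$. By Lemma 7, $R=O(\lambda^q)$ for every $q$. Hence
$$\|W_x(s)\|_{d+1,x}\le C_q\lambda^q(1+T)^{2d+2}.$$
If $r=\operatorname{dist}(x,M)\ge1$, the gauge-invariant observable $\mathbb E_{\Lambda_{r-1}(x)}W_x$ commutes with $A$. So for every $x$,
$$\|[W_x,A]\|\le2\|A\|\,\|W_x\|_{d+1,x}\,\max(1,\operatorname{dist}(x,M))^{-d-1}.$$
The sum over $x$ of the last factor is at most $C|M|$. Therefore
$$\mathcal E\le C_q\,\lambda^q\,T(1+T)^{2d+2}\,|M|\,\|A\|\qquad\text{for every }q.$$

If $T\le\lambda^{-n}$, the choice $q=n(2d+3)$ gives (3). If $T>\lambda^{-n}$, then $\mathcal E\le2\|A\|\le2\lambda^nT\|A\|$, which again gives (3). For $A\in\mathcal A_\infty$, sum over shells around any $x$, using $|\Lambda_k(x)|=(2k+1)^d$, and minimize over $x$.

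**(c)** The map $\Gamma$ uses only operations at equal times and $\partial_t$. By Leibniz' rule and (14), the value and derivatives of $\Gamma(F)$ at $t$ are determined by those of $F$, $H$ and $P$ at $t$. The claim follows for each $S_j$ by induction, and for $S$ by (18).

**(d)** On $I_0$ we have $X=0$, so $\omega_t$ is constant there by Lemma 5. The parameter $\eta$ enters $\Gamma(F)$ only through $\eta X$ and $\eta\dot F$. By induction, every $S_j$ is therefore independent of $t$ and $\eta$ on $I_0$. So is $S^{\varepsilon,\eta}$, which equals $\sum_jK_j^{\varepsilon_j,0}$ there.

For $t,t_0\in I_0$, the time $t'=t_0+\eta(t-t_0)$ lies in $I_0$, and $\mathfrak U^{\varepsilon,\eta}_{t_0,t'}=\mathfrak U^{\varepsilon,1}_{t_0,t}$. Apply (b) to $t_0,t'$ and let $\eta\to0$ to get the first estimate. Divide it by $|t-t_0|$ and let $t\to t_0$ to get the second.

**(e)** Here $X$ and $Y$ vanish to infinite order at $t$. If a chain $F$ does too, then so does $\Gamma(F)$, by Leibniz' rule. Hence every $S_j$ vanishes at $t$, and $S_t^{\varepsilon,\eta}=0$. ∎
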